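# Ready simulation with conjunction and recursion: a complete axiomatization and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calculus $\mathrm{CLL}_R$ combines process operators and recursion with conjunction, disjunction and falsity. Zhang, Zhu, Zhang and Zhou asked whether its refinement preorder, Lüttgen and Vogler's ready simulation, has a ground-complete proof system. We give a finitary system that is sound for the whole calculus and complete whenever recursion does not pass through parallel composition. Refinement on this fragment is TOWER-complete. With recursion through parallel composition, refinement is $\Pi^0_2$-complete for strongly guarded processes, and in general it is complete for $\Sigma^1_1$ relative to Kleene's $\mathcal O$. Hence the full calculus has no complete proof system, even with $\omega$-rules.

## 1. Introduction

Logic LTS [1, 2] allow operational and logical specifications to be mixed freely. The calculus $\mathrm{CLL}_R$ [3] is their syntactic counterpart. We write $\sqsubseteq$ for its refinement preorder.

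**Previous results.** The best axiomatization I know of, [5], covers only recursion-free processes. It leaves two questions open.

1. Is there a ground-complete proof system in the presence of recursion?
2. Is every consistent process equivalent to a *basic* one, meaning a strongly guarded process without $\wedge$ and $\bot$?

It also explains why Milner's axioms for $\tau$-loops [6] do not help. Precongruence is proved in [3], and [4] shows that a strongly guarded recursion is the greatest solution of its equation.

Complete systems with recursion are known for regular CCS [6, 7], which has no conjunction or inconsistency. One is also known for the modal $\mu$-calculus [8], which has no external choice or parallel composition.

On the negative side, ready simulation is undecidable for basic parallel processes [9]. The reduction there is from non-halting, so it already obstructs finitary systems for unrestricted recursion. Weak simulation is $\Sigma^1_1$-complete for Petri nets, PA and pushdown processes [10].

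**New results.** Call a process *static* if no recursion passes through a parallel composition (see §2). Static processes may contain nested, mutual and weakly guarded recursion through every other operator, including conjunction and external choice. Their transition systems can be infinite. Recursion through conjunction is what expresses the temporal operators *always* and *unless* [2, 4].

> **Theorem A.** The system $\mathsf{AX}$ of §3 consists of finitely many schemata with syntactic side conditions. It is sound for $\mathrm{CLL}_R$. For static $p,q$, we have $p\sqsubseteq q$ iff $\mathsf{AX}\vdash p\le q$. Every static process is provably equal to $\bot$ or to a finite-state basic process.

For complexity statements, the set of actions is countably infinite and synchronization sets are finite.

> **Theorem B.** Deciding $p\sqsubseteq q$ is
> 1. TOWER-complete for static processes;
> 2. $\Pi^0_2$-complete for strongly guarded processes;
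> 3. $\Sigma^1_1(\mathcal O)$-complete for arbitrary processes.

> **Corollary C.** No sound recursively enumerable system is complete for strongly guarded processes. No sound system with an arithmetical set of rules, even with infinitely many premises, is complete for $\mathrm{CLL}_R$. Question 2 has a positive answer for static processes and a negative answer in general.

**A correction.** Axiom EC3 of [5], $x\,\Box\,x=x$, is unsound. For $x=a.0\vee b.0$, the left side can stabilize with ready set $\{a,b\}$, and the right side cannot. We keep this law only for prefixes, and we prove soundness directly from the operational rules.

## 2. Semantics

### 2.1 The calculus

Let $a,b$ range over visible actions, and $\alpha$ over visible actions and $\tau$. The terms are
$$t::=0\mid\bot\mid\alpha.t\mid t\,\Box\,t\mid t\wedge t\mid t\vee t\mid t\parallel_A t\mid X\mid\langle X|E\rangle ,$$
where $E$ is a finite set of equations $Y=t_Y$.

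Recursion is *guarded*: in each $t_Y$, the variables of $E$ occur only under a prefix or a disjunction. A term is *strongly guarded* if, in each of its recursions, they occur only under visible prefixes. A *process* is a closed term. The *unfolding* of $\langle X|E\rangle$ is $t_X$ with each variable $Y$ of $E$ replaced by $\langle Y|E\rangle$.

The symbol $\odot$ ranges over $\Box,\wedge,\parallel_A$. An empty external choice is $0$, and an empty disjunction is $\bot$.

The *closure* $\mathrm{cl}(p)$ is the least set containing $p$ and closed under taking operands and unfoldings. It is finite, because each member is a subterm of $p$ with its free variables replaced by the recursions that bind them. The process $p$ is **static** if no $q_1\parallel_A q_2\in\mathrm{cl}(p)$ belongs to $\mathrm{cl}(q_1)\cup\mathrm{cl}(q_2)$.

Write $I(p)$ for the set of initial actions of $p$. Call $p$ *stable* if $\tau\notin I(p)$. The transitions of [3, 5] are as follows.

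- $\alpha.p\xrightarrow{\alpha}p$ and $p_1\vee p_2\xrightarrow{\tau}p_i$.
- A recursion has the transitions of its unfolding.
- In $p\odot q$, either operand may take a $\tau$-step, leaving the operator and the other operand in place.
- When both operands are stable, $\Box$ has the visible steps of either operand, $\wedge$ synchronizes on all visible actions, and $\parallel_A$ synchronizes on $A$ and interleaves the other actions.

The set $F$ of *inconsistent* processes is the least set closed under these rules.

- **(F1)** $\bot\in F$. Also $\alpha.p\in F$ if $p\in F$; $p\vee q\in F$ if both operands are; $p\odot q\in F$ if one operand is; and a recursion is in $F$ if its unfolding is.
- **(F2)** A stable $p\wedge q$ is in $F$ if $I(p)\ne I(q)$.
- **(F3)** $p\wedge q\in F$ if, for some $\alpha\in I(p\wedge q)$, all its $\alpha$-derivatives are in $F$.
- **(F4)** A conjunction or recursion is in $F$ if all stable processes reachable from it by zero or more $\tau$-steps are in $F$.

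Write $p\Rightarrow p'$ if a path labelled $\tau^*$ and avoiding $F$ leads from $p$ to a stable $p'$. Define $p\overset a\Rightarrow p'$ likewise for paths labelled $a\tau^*$. A *stable ready simulation* relates consistent stable processes with equal sets $I$, and matches each $\overset a\Rightarrow$ move on the left by one on the right. Then $p\sqsubseteq q$ means that every $p\Rightarrow p'$ is matched by some $q\Rightarrow q'$ with $(p',q')$ in such a simulation.

We will use induction on the following *height*. Constants, variables, prefixes and disjunctions have height $0$. The height of $t\odot u$ is one more than the larger height of its operands. The height of $\langle X|E\rangle$ is one more than that of $t_X$. By guardedness, unfolding lowers the height.

### 2.2 Reduction to ordinary ready simulation

*States* are the stable processes of the form $s::=0\mid a.p\mid s\odot s$, where $p$ is any process. Operators act pointwise on sets. The sets $S(p)$ of *resolutions* are the least solution of
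$$S(0)=\{0\},\quad S(\bot)=\emptyset,\quad S(a.p)=\{a.p\},\quad S(\tau.p)=S(p),$$
$$S(p\vee q)=S(p)\cup S(q),\qquad S(p\odot q)=S(p)\odot S(q),$$
together with $S(r)=S(r')$ for a recursion $r$ with unfolding $r'$. Thus each fact $s\in S(p)$ has a finite derivation.

Define the successor sets of states by $\partial_a0=\emptyset$, $\partial_a(a.p)=S(p)$, $\partial_a(b.p)=\emptyset$ for $b\neq a$, and
$$\partial_a(s\,\Box\,s')=\partial_as\cup\partial_as',\qquad \partial_a(s\wedge s')=\partial_as\wedge\partial_as',$$
$$\partial_a(s\parallel_As')=\begin{cases}\partial_as\parallel_A\partial_as'&a\in A,\\ (\partial_as\parallel_As')\cup(s\parallel_A\partial_as')&a\notin A.\end{cases}$$

**Lemma 1.**

(a) $S(p)$ is the union of the sets $S(p')$ over the stable $p'$ reachable from $p$ by $\tau$-steps.

(b) If $p$ is stable and $S(p)\neq\emptyset$, then $S(p)$ is a singleton $\{s\}$, with $I(s)=I(p)$ and $\partial_as=\bigcup\{S(p'):p\xrightarrow ap'\}$.

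*Proof.* Induction on height proves (b), since the clauses for $\partial_a$ mirror the transition rules. It also shows that $p\xrightarrow\tau p'$ implies $S(p')\subseteq S(p)$, which gives one inclusion in (a).

For the other inclusion, induct on the derivation of $s\in S(p)$. For $\odot$, concatenate the paths of the two operands. For a recursion, use the path from its unfolding; if that path is empty, the recursion is itself stable. The other cases are immediate. ∎

Let $G$, the set of *good* states, be the largest set of states satisfying the following.

- **(G1)** If $a.p\in G$, then $S(p)\cap G\ne\emptyset$.
- **(G2)** If $s\odot s'\in G$, then $s,s'\in G$.
- **(G3)** If $s\wedge s'\in G$, then $I(s)=I(s')$, and $\partial_a(s\wedge s')\cap G\neq\emptyset$ for all $a\in I(s)$.

By maximality, a state that meets all the conditions applying to its form is good. Put $[\![p]\!]=S(p)\cap G$.

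**Lemma 2.** $p\in F$ iff $[\![p]\!]=\emptyset$.

*Proof.* For the forward direction, induct on the derivation of $p\in F$. Rule (F1) is handled by (G1) and (G2). Rule (F2), and (F3) for visible $\alpha$, are handled by (G3) and Lemma 1(b). Rule (F4), and (F3) for $\tau$, are handled by Lemma 1(a).

For the converse, first note that every $p\notin F$ reaches a stable $p'\notin F$ by $\tau$-steps. For conjunctions and recursions this is (F4). The remaining cases follow by structural induction, since only (F1) applies to them. Next, a stable $p'\notin F$ has a resolution, by induction on height. So the set
$$K=\bigcup\{S(p'):p'\text{ stable},\ p'\notin F\}$$
meets $S(p)$ for every $p\notin F$.

Take $s\in K$ with witness $p'$. After unfolding, we may assume that $p'$ is not a recursion, so it has the same outer operator as $s$. Then (F1) gives (G1) and (G2) for $K$, while (F2), (F3) and Lemma 1(b) give (G3). Hence $K\subseteq G$. ∎

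Let $\mathcal G$ be the transition system on $G$ in which the $a$-successors of $s$ are the members of $\partial_as\cap G$. By induction on $s$, its ready set in $\mathcal G$ is $I(s)$. Let $\precsim$ be ordinary ready simulation on $\mathcal G$.

**Proposition 3.** $p\sqsubseteq q$ iff every $s\in[\![p]\!]$ has some $s'\in[\![q]\!]$ with $s\precsim s'$.

*Proof.* By Lemmas 1(a) and 2, a $\tau$-path ending outside $F$ avoids $F$. Send each consistent stable process to its unique resolution. This map sends $\{p':p\Rightarrow p'\}$ onto $[\![p]\!]$. By Lemma 1 it preserves $I$ and is a functional bisimulation from the moves $\overset a\Rightarrow$ to those of $\mathcal G$. It therefore preserves and reflects ready simulation. ∎

**Lemma 4.** Suppose $\mathrm{cl}(p)$ contains no conjunction and each of its members has a resolution. Then all states reachable from $S(p)$ through the sets $\partial_a$ are good. In particular this holds for basic $p$, so basic processes are consistent.

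*Proof.* Consider the states built by $\Box$ and $\parallel_A$ from $0$ and the visible prefixes in $\mathrm{cl}(p)$. They include $S(q)$ for each $q\in\mathrm{cl}(p)$, are closed under $\partial_a$, and satisfy (G1)–(G3).

For strongly guarded $q$, use the variant of height that also descends through $\tau$ and $\vee$. Induction on it shows that $S(q)$ is finite and computable, and nonempty if $q$ contains no $\bot$. ∎

## 3. The proof system

Judgments are inequations between processes, and $=$ abbreviates two inequations. The system $\mathsf{AX}$ has reflexivity, transitivity and the rule

**(Cong)** From $p\le q$ infer $C[p]\le C[q]$, for any context $C$.

### Laws for the operators

These are adapted from [5].

1. $\bot\le x$; $\;x_i\le x_1\vee x_2$; $\;x\vee x\le x$; $\;x_1\wedge x_2\le x_i$; $\;x\le x\wedge x$.
2. $\Box$ is associative and commutative with unit $0$, and $\parallel_A$ is commutative.
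3. $x\odot\bot=\bot$ and $x\odot(y\vee z)=(x\odot y)\vee(x\odot z)$.
4. $\tau.x=x$; $\;a.\bot=\bot$; $\;a.x\,\Box\,a.x=a.x$.
5. $a.(x\vee y)=a.x\,\Box\,a.y$ for basic $x,y$.
6. For finite sets $I,J$ of visible actions, $(\Box_{a\in I}\,a.x_a)\wedge(\Box_{a\in J}\,a.y_a)$ equals $\Box_{a\in I}\,a.(x_a\wedge y_a)$ if $I=J$, and equals $\bot$ otherwise.
7. For basic $P=\Box_i\,a_i.x_i$ and $Q=\Box_j\,b_j.y_j$,
$$P\parallel_AQ=\Big(\mathop{\Box}_{a_i\notin A}a_i.(x_i\parallel_AQ)\Big)\Box\Big(\mathop{\Box}_{b_j\notin A}b_j.(P\parallel_Ay_j)\Big)\Box\Big(\mathop{\Box}_{a_i=b_j\in A}a_i.(x_i\parallel_Ay_j)\Big).$$

Thus $\wedge$ and $\vee$ provably form a distributive lattice. Laws 1 and 4 give, for all $x,y$,
$$a.x\,\Box\,a.y\le a.(x\vee y).\tag{1}$$

### Rules for recursion

A term is *flat* if it is built by the operators from variables and processes, so that no free variable occurs inside a recursion. For flat $t$, let $t(\bar p;\bar q)$ be the result of replacing $X_i$ by $q_i$ under visible prefixes and by $p_i$ elsewhere. Write $t(\bar p)$ for $t(\bar p;\bar p)$.

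**(Unf)** A recursion equals its unfolding.

**(Flat)** Let $p_1,\dots,p_n$ be processes and $t_1,\dots,t_n$ flat terms over $X_1,\dots,X_n$. Suppose that for each $i$, either $t_i(\bar p)$ is literally the unfolding of $p_i$, or $t_i$ is not a variable and $t_i(\bar p)$ is literally $p_i$. Then $p_i=\langle X_i\mid\{X_j=\tau.t_j\}_j\rangle$.

In the next three rules, $E=\{X_i=t_i\}_i$ has flat right sides and $r_i=\langle X_i|E\rangle$. We put $E[\bar p]=\{X_i=t_i(\bar X;\bar p)\}_i$. The premises are required for all $i$.

**(Ind)** From $t_i(\bar q;\bar r)\le q_i$ infer $r_k\le q_k$.

**(Coind)** From $p_i\le\langle X_i|E[\bar p]\rangle$ infer $p_k\le r_k$.

**(Uniq)** Suppose each $t_i$ is an external choice of terms $a.X_j$, and each $p_i$ is basic. From $p_i=t_i(\bar p)$ infer $p_k=r_k$.

(Flat) is a form of Bekić's principle, and (Uniq) is a restriction of Milner's rule [6]. (Ind) and (Coind) are variants of Park induction (see [11]). They say that a recursion is a *least* fixed point in the occurrences outside visible prefixes and a *greatest* fixed point in the others.

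If $E$ is strongly guarded, then $E[\bar p]$ has closed right sides. So (Coind) and (Unf) yield

**(Park)** From $p_i\le t_i(\bar p)$ infer $p_k\le r_k$.

### Soundness

We use a closure construction in the style of Howe's method. Fix a relation $R$ on processes.

Let $\lhd$ be the least reflexive relation on processes that contains $R$, is compatible with prefixing, $\vee$ and each $\odot$, and satisfies: $p\sqsubseteq p'\lhd q$ implies $p\lhd q$.

Let $\prec$ be the least relation on states such that:

- $0\prec0$, and $a.p\prec a.q$ whenever $p\lhd q$;
- $\prec$ is compatible with each $\odot$;
- $s\precsim s_1\prec s'$ implies $s\prec s'$.

The relation $\prec$ is reflexive. Say that $(p,q)$ *progresses* if every $s\in[\![p]\!]$ has some $s'\in S(q)$ with $s\prec s'$. We do not require $s'$ to be good.

**Lemma 5.** If every pair in $R$ progresses, then $p\lhd q$ implies $p\sqsubseteq q$.

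*Proof.* (i) Every pair in $\lhd$ progresses. This follows by induction on $\lhd$, using (G2) for $\odot$ and Proposition 3 for the last clause.

(ii) Suppose $s\in G$ and $s\prec s'$. Then $I(s)=I(s')$, and every $u\in\partial_as\cap G$ has some $u'\in\partial_as'$ with $u\prec u'$. To see this, induct on $\prec$. The prefix case is (i). The case $\odot$ follows from the formulas for $\partial_a$, with (G2) applied to $s$ and $u$. In the last clause, first match the move from $s$ by a move from $s_1$.

(iii) Let $K=\{s':s\prec s'\text{ for some }s\in G\}$. For $s'\in K$, choose a good $s$ with a shortest derivation of $s\prec s'$. This derivation does not end with the last clause. So $s$ and $s'$ have the same outer operator and related operands. Then (i) gives (G1) for $K$, (G2) is inherited from $s$, and (ii) gives (G3). Hence $K\subseteq G$.

By (ii) and (iii), $\prec$ is a ready simulation on $\mathcal G$. Now apply (i), (iii) and Proposition 3. ∎

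**Proposition 6.** $\mathsf{AX}$ is sound for $\mathrm{CLL}_R$.

*Proof.* We begin with three applications of Lemma 5. In each, progress is proved by induction on the derivation of the good resolution $s$ of the left process. The cases $\tau,\vee,\odot$ follow from the induction hypothesis, and closed subterms are handled by reflexivity. We describe the other cases.

*(Cong).* Let $R$ consist of all pairs $(C[p],C[q])$. At the hole, use $p\sqsubseteq q$. At a visible prefix, the bodies are related by $R$. At a recursion, the two unfoldings form another pair in $R$, with a shorter derivation.

*(Flat).* Let $p_i'$ be the right side of the axiom. Then $S(p_i)=S(t_i(\bar p))$ and $S(p_i')=S(t_i(\bar p'))$. Let $R$ consist of the pairs $(t(\bar p),t(\bar p'))$ with $t$ flat. At a visible prefix, the bodies are related by $R$. At a variable $X_i$, pass to $t_i$. This either shortens the derivation or keeps it and produces a non-variable term. The converse inequation is proved in the same way.

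*(Coind).* Put $w_i=\langle X_i|E[\bar p]\rangle$ and $R=\{(w_i,r_i)\}_i$. The premises give $p_i\lhd r_i$. We show that $(t(\bar w;\bar p),t(\bar r))$ progresses for every flat $t$. At a variable, unfold both sides. At $a.t'$, use $t'(\bar p)\lhd t'(\bar r)$. Lemma 5 now gives $p_i\sqsubseteq r_i$.

*(Ind).* We show that $s\in[\![t(\bar r)]\!]$ implies $s\sqsubseteq t(\bar q;\bar r)$ for flat $t$, again by induction on the derivation. At a closed term or a visible prefix, the two processes coincide. At $\odot$, use (G2) and (Cong). The cases $\tau$ and $\vee$ are immediate. At $X_i$, unfolding and the induction hypothesis give $s\sqsubseteq t_i(\bar q;\bar r)\sqsubseteq q_i$.

*(Unf).* Both sides have the same resolutions.

*(Uniq).* Both $\bar p$ and $\bar r$ are consistent solutions, by Lemma 4. For any consistent solutions $\bar p,\bar q$, the states $t_i(\bar p)$ and $t_i(\bar q)$ are good. Relate $s$ to $s'$ if $s\precsim t_i(\bar p)$ and $t_i(\bar q)\precsim s'$ for some $i$. An $a$-successor of $s$ lies below a member of $[\![p_j]\!]$ for some summand $a.X_j$ of $t_i$, and hence below $t_j(\bar p)$. Since $t_j(\bar q)\sqsubseteq q_j$, some $a$-successor of $s'$ lies above $t_j(\bar q)$. So this relation is a ready simulation, and $p_i\sqsubseteq q_i$. The converse holds by symmetry.

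*Laws 1–7.* The good pairs $(s_1\wedge s_2,s_i)$ form a ready simulation. The set $G\cup\{s\wedge s:s\in G\}$ satisfies (G1)–(G3), and the pairs $(s,s\wedge s)$ form a ready simulation. This proves the laws for $\wedge$ in 1. Commutativity of $\parallel_A$ follows by swapping components.

In all remaining laws, the good resolutions of the two sides correspond, with equal sets $I$ and $\partial_a$. In laws 5 and 7, both sides are good by Lemma 4. In law 6 with $I=J$, each side is good exactly when all $x_a\wedge y_a$ are consistent. With $I\neq J$, the left side violates (G3). ∎

## 4. Completeness

A process is *normal* if it is $\bot$, or is a recursion in which each right side is a nonempty disjunction of terms
$$\Box_{a\in I}\;a.(\text{a nonempty disjunction of variables}).$$

A normal $p\ne\bot$ is basic. The set $M(p)$ of states reachable from $[\![p]\!]$ in $\mathcal G$ is finite, since it consists of closed instances of these disjuncts. By (Unf) and law 5,
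$$\vdash p=\bigvee[\![p]\!],\qquad \vdash s=\mathop\Box_{a\in I(s)}a.\bigvee\partial_as=\mathop\Box_{a\in I(s),\ u\in\partial_as}a.u\quad(s\in M(p)).\tag{2}$$

**Lemma 7.** If $p,q$ are normal and $p\sqsubseteq q$, then $\vdash p\le q$.

*Proof.* Assume $p\neq\bot$. Then $q$ is consistent, so $q=\langle Y_0|E\rangle$. For each variable $Y$ of $E$, put
$$p_Y=\bigvee\{s\in M(p):s\sqsubseteq\langle Y|E\rangle\}.$$

Take a disjunct $s$ of $p_Y$. By Proposition 3, it is ready simulated by the closed instance of some disjunct $\Box_{a\in I}\,a.\bigvee\mathcal Y_a$ of $t_Y$. So $I(s)=I$, and each $u\in\partial_as$ is a disjunct of $p_Z$ for some $Z\in\mathcal Y_a$. By (2), $\vdash s\le t_Y(\bar p)$.

Hence $\vdash p_Y\le t_Y(\bar p)$ for all $Y$, and (Park) gives $\vdash p\le p_{Y_0}\le q$. ∎

The next lemma is the main step. It uses a subset construction, as in the removal of alternation from automata. The extra difficulty is that $a.x\,\Box\,a.y$ equals $a.(x\vee y)$ when both bodies are consistent, but equals $\bot$ otherwise, and consistency itself depends on the recursion being solved. We therefore first derive an upper bound using only (1). This bound is basic, so law 5 applies to it and lets us prove that it is also a lower bound.

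**Lemma 8.** Every process without $\parallel$ is provably equal to a normal process, computable in elementary time.

*Proof.* All equations and inequations in this proof are derived in $\mathsf{AX}$.

Apply (Flat) to the closure of the process, with one variable for each member. It then suffices to normalize $r_X=\langle X|E\rangle$, where $E$ has variable set $V$ and equations $X=\tau.t_X$, and each $t_X$ has one of the forms
$$0,\quad\bot,\quad Y,\quad\tau.Y,\quad a.Y,\quad Y\vee Z,\quad Y\,\Box\,Z,\quad Y\wedge Z.$$

For nonempty $\Gamma\subseteq V$, put $r_\Gamma=\bigwedge_{X\in\Gamma}r_X$. We maintain a family $\mathcal L$ of nonempty subsets of $V$ with two properties:

- $\mathcal L$ is closed under taking nonempty subsets;
- $r_\Gamma=\bot$ for every nonempty $\Gamma\notin\mathcal L$.

Initially $\mathcal L$ contains all nonempty subsets.

**Step 1: heads.** A *head* is a set $h$ of pairs $(a,\Gamma)$, where $a$ occurs in $E$ and $\Gamma\in\mathcal L$. Let $I(h)$ be its set of actions. For a family $x=(x_\Gamma)_{\Gamma\in\mathcal L}$, put
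$$h(x)=\mathop\Box_{a\in I(h)}a.\bigvee_{(a,\Gamma)\in h}x_\Gamma .$$

The *product* of heads $h_1,\dots,h_k$, for $k\ge1$, is
$$h_1\sqcap\dots\sqcap h_k=\Big\{\big(a,\textstyle\bigcup_i\Gamma_i\big):(a,\Gamma_i)\in h_i\text{ for all }i,\ \bigcup_i\Gamma_i\in\mathcal L\Big\}.$$
It is *defined* only if its set of actions equals every $I(h_i)$.

Let $(H_X)_{X\in V}$ be the least family of sets of heads satisfying this table.

| $t_X$ | $H_X$ |
|---|---|
| $0$ | $\{\emptyset\}$ |
| $\bot$ | $\emptyset$ |
| $Y$ or $\tau.Y$ | $H_Y$ |
| $a.Y$ | $\{\{(a,\{Y\})\}\}$ if $\{Y\}\in\mathcal L$, and $\emptyset$ otherwise |
| $Y\vee Z$ | $H_Y\cup H_Z$ |
| $Y\,\Box\,Z$ | all $h\cup h'$ with $h\in H_Y$, $h'\in H_Z$ |
| $Y\wedge Z$ | all defined $h\sqcap h'$ with $h\in H_Y$, $h'\in H_Z$ |

Let $H_\Gamma$ be the set of defined products $\sqcap_{X\in\Gamma}h_X$ with $h_X\in H_X$. In particular, $H_{\{X\}}=H_X$.

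**Step 2: the upper bound.** By (1),
$$h(r)\,\Box\,h'(r)\le(h\cup h')(r).\tag{3}$$
Moreover,
$$\bigwedge_ih_i(r)=\begin{cases}(\sqcap_ih_i)(r)&\text{if the product is defined,}\\ \bot&\text{otherwise.}\end{cases}\tag{4}$$
To obtain (4), apply law 6, distribute $\wedge$ over $\vee$ under each prefix, and delete the disjuncts $r_\Gamma$ with $\Gamma\notin\mathcal L$. If some action loses all its disjuncts, the whole term equals $\bot$ by laws 3 and 4.

Put $q_X=\bigvee_{h\in H_X}h(r)$. In each row of the table, the laws together with (3) and (4) give $t_X(\bar q;\bar r)\le q_X$. So (Ind) gives $r_X\le q_X$. By (4) again,
$$r_\Gamma\le\bigvee_{h\in H_\Gamma}h(r).\tag{5}$$

If $H_\Gamma=\emptyset$ for some $\Gamma\in\mathcal L$, then (5) gives $r_\Gamma=\bot$. In that case, remove $\Gamma$ and its supersets from $\mathcal L$ and return to Step 1. This can happen only finitely often.

So assume $H_\Gamma\neq\emptyset$ for all $\Gamma\in\mathcal L$. The equations
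$$Z_\Gamma=\bigvee_{h\in H_\Gamma}h(Z)\qquad(\Gamma\in\mathcal L)$$
define normal, basic processes $n_\Gamma$. By (5) and (Park), $r_\Gamma\le n_\Gamma$.

Put $n_X=n_{\{X\}}$ if $\{X\}\in\mathcal L$, and $n_X=\bot$ otherwise. In both cases $r_X\le n_X$.

**Step 3: if $\Gamma\subseteq\Delta$ are in $\mathcal L$, then $n_\Delta\le n_\Gamma$.** Put $p_\Gamma=\bigvee\{n_\Delta:\Gamma\subseteq\Delta\in\mathcal L\}$. Take $h=\sqcap_{X\in\Delta}h_X\in H_\Delta$, and let $g=\sqcap_{X\in\Gamma}h_X$.

Since $\mathcal L$ is closed under nonempty subsets, each $(a,\Delta')\in h$ yields some $(a,\Gamma')\in g$ with $\Gamma'\subseteq\Delta'$. So $g$ is defined, $I(g)=I(h)$, and $h(n)\le g(p)$.

By (Unf), $p_\Gamma\le\bigvee_{g\in H_\Gamma}g(p)$. Then (Park) gives $p_\Gamma\le n_\Gamma$.

**Step 4: the lower bound.** The $n_\Gamma$ are basic, so law 5 gives
$$(h\cup h')(n)=h(n)\,\Box\,h'(n).\tag{6}$$
For a defined product, Step 3 gives
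$$(h\sqcap h')(n)\le h(n)\wedge h'(n).\tag{7}$$

Let $\bar n=(n_X)_{X\in V}$ and $w_X=\langle X|E[\bar n]\rangle$. Then $w_X=t_X(\bar w;\bar n)$ by (Unf) and law 4.

We claim that $h(n)\le w_X$ for every $h\in H_X$. Induct on the generation of $h$ by the table. In the row $a.Y$, both sides equal $a.n_Y$. The rows for $\Box$ and $\wedge$ use (6) and (7). The other rows are immediate.

Consequently $n_X\le w_X$ for all $X$, and (Coind) gives $n_X\le r_X$. Hence $r_X=n_X$.

The number of heads is at most doubly exponential in the size of $E$, so the construction takes elementary time. ∎

**Lemma 9.** If $p,q$ are normal, then $p\parallel_Aq$ is provably equal to a process without $\parallel$, computable in elementary time.

*Proof.* If either operand is $\bot$, use laws 2 and 3. Otherwise consider the basic processes $s\parallel_As'$ with $s\in M(p)$ and $s'\in M(q)$. By (2) and law 7, each is provably equal to an external choice of terms $a.(u\parallel_Au')$ from the same finite family. By (Uniq), each is provably equal to a recursion without $\parallel$. By (2) and laws 2 and 3, $p\parallel_Aq$ is a finite disjunction of members of this family. ∎

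**Proof of Theorem A.** Soundness is Proposition 6.

We normalize a static $p$ by induction on the number of parallel compositions in $\mathrm{cl}(p)$. Let $q=q_1\parallel_Aq_2$ be one of them. Each $q_i$ is static, and $\mathrm{cl}(q_i)\subseteq\mathrm{cl}(p)\setminus\{q\}$. By the induction hypothesis and Lemma 9, $q$ is provably equal to a process $q^*$ without $\parallel$.

Apply (Flat) to $\mathrm{cl}(p)$ as in Lemma 8, except that for each parallel composition $q$ we take the closed term $q$ as its own right side. Replace each such $q$ by $q^*$ using (Cong). The result contains no $\parallel$, so Lemma 8 normalizes it.

If $p\sqsubseteq q$ are static, their normal forms are related by $\sqsubseteq$, by soundness. Lemma 7 then gives $\vdash p\le q$. ∎

## 5. Proof of Theorem B(1)

TOWER is the class of problems decidable in time bounded by a tower of twos of elementary height. Hardness is taken under elementary reductions [12].

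The normalization above has linearly many levels, each of elementary cost. Ready simulation between normal forms is decidable in polynomial time. This gives membership.

For hardness we use Stockmeyer's yardstick method [13], with shuffle in the role of projection.

### Languages as processes

Fix a finite alphabet $\Sigma$ and an action $\#\notin\Sigma$. Put
$$W_\Sigma=\Big\langle X\Bigm|X=\bigvee_{a\in\Sigma}a.X\Big\rangle,\qquad W_\#=\Big\langle X\Bigm|X=\#.0\vee\bigvee_{a\in\Sigma}a.X\Big\rangle.$$
By Proposition 3:

**(W)** $p\sqsubseteq W_\Sigma$ iff every state reachable from $[\![p]\!]$ in $\mathcal G$ has a ready set $\{a\}$ with $a\in\Sigma$.

Let $L(p)=\{w\in\Sigma^*:w\#.0\sqsubseteq p\}$, reading a word as a sequence of prefixes. *Traces* of $p$ are taken in $\mathcal G$, starting from $[\![p]\!]$.

States reachable from $p\wedge W_\#$ have exactly one ready action until $\#$ occurs, and none afterwards. Hence $w\in L(p)$ iff $w\#$ is a trace of $p\wedge W_\#$. By (W),
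$$L(p)=\emptyset\iff p\wedge W_\#\sqsubseteq W_\Sigma.\tag{8}$$

The following constructions preserve being static and use each argument once.

- **Union and intersection** are $\vee$ and $\wedge$.
- **Finite automata** become equations $X_i=\bigvee_{i\xrightarrow aj}a.X_j$, with an extra disjunct $\#.0$ at accepting states.
- **$\mathrm{All}(L)$**, the set of words all of whose suffixes lie in $L=L(p)$, is defined by $\langle X\mid X=p\wedge(\#.0\vee\bigvee_{a\in\Sigma} a.X)\rangle$.
- **The shuffle** $L(p)\otimes L(q)$ is defined by $\big((p\wedge W_\#)\parallel_{\{\#\}}(q\wedge W_\#)\big)\parallel_{\Sigma\cup\{\#\}}W_\#$.

The second and third claims follow by unfolding and induction on word length. For the fourth, $w\#$ is a trace of the inner composition iff $w$ lies in the shuffle. The outer $W_\#$ can follow any such trace while offering only its next letter, and it adds no traces.

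### Encoding computations

A *constraint* consists of an alphabet $D$, a regular language $K\subseteq D^+$, a set $D_0\subseteq D$ and a relation $V\subseteq D^2$. An *$N$-solution* is a word $d_1\dots d_m\in K$ such that
$$d_i\in D_0\quad\text{implies}\quad i+N\le m\ \text{ and }\ (d_i,d_{i+N})\in V.$$

Take a deterministic Turing machine and an input $x$. There is a constraint of polynomial size with the following property. For $N\ge|x|+2$, its only $N$-solution is the accepting computation on $N$ cells, written row by row; if there is no such computation, there is no solution. The construction is standard:

- A letter records a cell and its neighbours. It also records whether the cell is first or last in its row, and whether its row is the first, second or last.
- $K$ checks these annotations, and that there are at least two rows, the first initial and only the last accepting.
- $D_0$ consists of the letters outside the last row.
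- $V$ checks the transition function, preserves the row-end marks, and sends row 1 to row 2.

The conditions in $V$ force row 1, and then every row, to have length $N$.

### Yardsticks

A *yardstick of length $N$* is a language $Y=\{B^Ne\}$, where $B$ is a nonempty word over an alphabet $\Delta$ and $e\notin\Delta$.

Given a yardstick, take a constraint over a fresh alphabet $D$, and a fresh letter $f$. Let $c$ be the homomorphism $c(d)=dBef$. Put
$$R=(Y\otimes D^*\otimes f\Sigma^*)\ \cap\bigcup_{(d,d')\in V}d\,(D\cup\Delta)^*\,e\,f\,d'\,\Sigma^*.$$

The third factor of the shuffle contributes nothing before the first $f$. So $R$ consists of the words $u\,e\,f\,d'\,v$ where $u\in d(D\cup\Delta)^*$ has $\Delta$-projection $B^N$ and $(d,d')\in V$. It follows that $c(d_i\dots d_m)\in R\otimes\{e,f\}^*$ iff $i+N\le m$ and $(d_i,d_{i+N})\in V$. Therefore
$$T=c(K)\cap\mathrm{All}\big((R\otimes\{e,f\}^*)\cup(\Sigma^*\setminus D_0\Sigma^*)\big)$$
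is exactly the image under $c$ of the set of $N$-solutions.

Apply this to a fixed machine that counts in binary through its whole tape and then accepts. The unique solution has length $m\ge2^N$. Let $B'$ be a list of all letters of $D$ followed by $Bef$, and let $e'$ be fresh. Then
$$(T\otimes D^*\otimes\{e'\})\cap(B')^*e'=\{(B')^me'\}$$
is a yardstick of length $m$.

Start with $\{b^{|x|+2}e\}$ and repeat this step $k$ times, taking $\Sigma$ to contain all letters ever used. Each step uses the previous yardstick once and adds a constant number of letters. We obtain a process of size polynomial in $k+|x|$ that defines a yardstick of length at least $\mathrm{tower}(k)$.

Finally, form $T$ for a given machine that uses at most $\mathrm{tower}(k)$ space on $x$. This language is nonempty iff the machine accepts. Since TOWER is closed under complement, (8) proves hardness. ∎

## 6. Recursion through parallel composition

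### Upper bounds

For strongly guarded processes, the sets $S(p)$ and $\partial_as$ are finite and computable. The states outside $G$ are then generated by effective finitary rules, so goodness is $\Pi^0_1$. The relevant part of $\mathcal G$ is therefore finitely branching and computable from the halting problem. Refinement is the intersection of its finite-depth approximations, so it is $\Pi^0_2$.

In general, $G$ is the greatest fixed point of a monotone arithmetical operator. So it is $\Sigma^1_1$, and hence computable from the $\Pi^1_1$-complete set $\mathcal O$. By Proposition 3, refinement asserts the existence of a relation satisfying a condition arithmetical in $G$. So it is $\Sigma^1_1(\mathcal O)$.

### Counter machines

A *machine* $M$ has finitely many counters, initially zero, and a finite control graph labelled by an alphabet $\Sigma$. Each counter has four actions:

- $\mathsf{inc}$, which increments it;
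- $\mathsf{dec}$, which decrements it and is blocked at zero;
- $\mathsf{zero}$, which is blocked unless it is zero;
- $\mathsf{add}$, which adds an arbitrary natural number.

Other actions leave the counters unchanged.

Let $\mathrm{Run}_B=\langle X|X=\Box_{a\in B}\,a.X\rangle$, and call $\kappa=\mathsf{dec}.\mathrm{Run}_{\{\mathsf{zero}\}}$ a *token*. A counter is the process $C$ defined by
$$C=\mathsf{zero}.C\ \Box\ \mathsf{inc}.(C\parallel_{\{\mathsf{zero}\}}\kappa)\ \Box\ \mathsf{add}.C',\qquad C'=C\vee(C'\parallel_{\{\mathsf{zero}\}}\kappa).$$
Its value is the number of unused tokens, each of which blocks $\mathsf{zero}$. If $M$ does not use $\mathsf{add}$, we omit that summand and $C'$. The counter is then strongly guarded.

For a control location $\ell$, put $Q_\ell=\bigvee_{\ell\xrightarrow a\ell'}a.Q_{\ell'}$, or $Q_\ell=0$ if $\ell$ has no outgoing edge. With $A$ the set of counter actions and $\ell_0$ the initial location, put
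$$P_M=\big((C_1\parallel_\emptyset\dots\parallel_\emptyset C_k)\parallel_AQ_{\ell_0}\big)\wedge W_\Sigma .$$

**Lemma 10.** A state of $\mathcal G$ reachable from $[\![P_M]\!]$ represents a configuration of $M$ with a chosen next edge. The pairs represented are exactly the reachable ones that begin an infinite run. The ready set of the state consists of the label of the chosen edge, and its transitions are the steps of $M$ between such pairs.

*Proof.* By Lemma 4, all reachable states of the left conjunct are good. Each represents a configuration with a chosen edge, if there is one. It offers the label of that edge if the edge is executable, and nothing otherwise.

If $s\wedge a.W_\Sigma$ is good, repeated use of (G3) gives an infinite run beginning with the chosen edge, whose label is $a$. Conversely, adding all such conjunctions that begin infinite runs to $G$ preserves (G1)–(G3). So they are good. ∎

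### Proof of Theorem B(2)

Take a deterministic counter program. Let $M$ increment the input counter any number of times, perform a fresh action $\mathsf{win}$, and then run the program. This machine does not use $\mathsf{add}$.

By Lemma 10 and (W), $P_M\sqsubseteq W_{\Sigma\setminus\{\mathsf{win}\}}$ iff the program halts on every input. That problem is $\Pi^0_2$-complete. ∎

### Proof of Theorem B(3)

We use Kleene's normal form [14]: membership in a $\Sigma^1_1$ set is uniformly equivalent to the existence of an infinite branch in a computable tree. A machine can guess successive entries of a branch using $\mathsf{add}$, and halt when it leaves the tree. So every $\Sigma^1_1$ set is, uniformly, the set of inputs on which some machine has an infinite run.

**Step 1: it is $\Sigma^1_1(\mathcal O)$-hard to decide whether a $\Pi^1_1$ tree $T\subseteq\mathbb N^*$, given by an index, has an infinite branch.**

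A $\Sigma^1_1(\mathcal O)$ condition on $x$ has the form $\exists f\,\forall n\ \rho(x,f{\restriction}n,\chi_{\mathcal O}{\restriction}n)$ with $\rho$ computable. Choose uniformly computable trees $U_k$ such that $U_k$ has an infinite branch iff $k\notin\mathcal O$.

Let $T$ code the finite approximations to a function $f$, a binary sequence $\beta$ and functions $(g_k)_k$ that satisfy the following conditions as far as they are defined:

- $\rho(x,f{\restriction}n,\beta{\restriction}n)$ holds;
- if $\beta(k)=0$, then $g_k$ stays in $U_k$;
- if $\beta(k)=1$, then $k\in\mathcal O$.

This tree is $\Pi^1_1$, and any infinite branch has $\beta=\chi_{\mathcal O}$. So it has an infinite branch iff $x$ satisfies the condition.

**Step 2: reduction to simulation.** We let the simulating player dictate numbers to the opponent, in the spirit of the defender's-choice technique of [10].

Given $T$, let $M$ store a sequence $\sigma$, initially empty, and work in rounds. A round begins with
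$$\mathsf{ask}\ \ \mathsf{wait}\ \ (\mathsf{probe}\ \ \mathsf{tick}\ \ \mathsf{inc})^m\ \ \mathsf{stop}$$
for a freely chosen $m$, where $\mathsf{inc}$ acts on an input counter. The machine then appends $m$ to $\sigma$ and clears that counter. Finally it either starts another round, or performs $\mathsf{win}$ and starts a machine that has an infinite run iff $\sigma\notin T$.

Rounds can always continue forever. So by Lemma 10, $P_M$ can play any sequence of rounds, and it can perform $\mathsf{win}$ after a round exactly when $\sigma\notin T$.

Put $U=\mathrm{Run}_\Sigma$ and define
$$D=\mathsf{ask}.D',\qquad D'=(\mathsf{probe}.U\,\Box\,\mathsf{stop}.D)\ \vee\ \big(D'\parallel_{\{\mathsf{probe}\}}(\mathsf{tick}.\mathrm{Run}_{\{\mathsf{probe}\}}\,\Box\,\mathsf{stop}.U)\big),$$
$$q=D\parallel_\emptyset\mathrm{Run}_{\Sigma\setminus\{\mathsf{ask},\mathsf{tick},\mathsf{stop},\mathsf{win}\}}.$$

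All reachable states of $q$ are good, by Lemma 4. On $\mathsf{ask}$, the process $q$ creates any number $n$ of tokens. Each token can perform one $\mathsf{tick}$, and until it does, it blocks $\mathsf{probe}$ in the left component. Once a copy of $U$ has started, $q$ can match every action forever.

We claim that $q$ simulates $P_M$ in $\mathcal G$, ignoring ready sets, iff $T$ has an infinite branch.

Suppose $T$ has an infinite branch. In each round, the defender takes $n$ to be the next entry of the branch. While tokens remain, it answers $\mathsf{probe}$ with the right component and $\mathsf{tick}$ with a token. If the attacker plays $\mathsf{stop}$ early, a remaining token starts $U$. If the attacker plays $\mathsf{probe}$ when no token remains, the summand $\mathsf{probe}.U$ starts $U$. Otherwise $m=n$, and $\mathsf{stop}$ returns to $D$. So unless $U$ starts, $\sigma$ stays in $T$ and the attacker can never play $\mathsf{win}$.

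Suppose $T$ has no infinite branch. The attacker takes $m=n$ in each round. This is possible because it commits to $\mathsf{probe}$ or $\mathsf{stop}$ only when performing $\mathsf{wait}$, after $n$ has been chosen. Then $\mathsf{probe}$ occurs only while a token remains, and $\mathsf{stop}$ only when none does. So $U$ never starts. Eventually $\sigma\notin T$, and the attacker plays $\mathsf{win}$, which the defender cannot match.

**Step 3: reduction to refinement.** We show that $q$ simulates $P_M$ iff
$$P_M\sqsubseteq q\parallel_\Sigma W_\Sigma .$$

Every reachable state $s$ of $P_M$ has a singleton ready set $\{a\}$. If $s'$ simulates $s$, relate $s$ to $s'\parallel_\Sigma a.W_\Sigma$. These pairs form a ready simulation. Conversely, deleting the component $W_\Sigma$ from a ready simulation gives a simulation. ∎

### Proof of Corollary C

A $\Pi^0_2$-complete set is not recursively enumerable. This proves the first claim.

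For the second, consider a system whose rule instances are indexed by numbers, with arithmetical premise and conclusion relations. A judgment is derivable iff it belongs to every set closed under the rules. So derivability is $\Pi^1_1$, whereas refinement is $\Sigma^1_1$-hard.

The positive answer to Question 2 is part of Theorem A. For the negative answer, take
$$p=\langle X\mid X=0\vee(X\parallel_\emptyset a.0)\rangle .$$
Its resolutions behave as $a^n.0$ for all $n\ge0$. Suppose $p$ were equivalent to a basic $q$. Since $[\![q]\!]$ is finite, two of these resolutions, with $n\neq m$, would lie below the same state of $q$. They would then lie below the same $a^k.0$. But $a^n.0\precsim a^k.0$ forces $n=k$, and likewise $m=k$, a contradiction. ∎

**Remark.** In Theorem A, "static" cannot be replaced by "having a finite transition system", whatever effective proof system is used. The inequation
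$$0\sqsubseteq(a.P_M)\parallel_{\{a\}}0$$
holds iff $M$ has an infinite run, which is a $\Sigma^1_1$-complete problem. Yet neither side has any transition.
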